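# A Short Proof of the Finite-Blocklength Bounds for Multiple-Antenna Rayleigh-Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durisi, Koch, Östman, Polyanskiy, and Yang obtained lower and upper bounds on the maximum coding rate of the multiple-antenna Rayleigh block-fading channel without *a priori* channel state information. Both bounds rest on a closed form for the output density induced by unitary space-time modulation. The known derivation of this closed form starts from the Itzykson–Zuber integral and passes repeatedly to limits in which eigenvalues coincide. We give a short, self-contained proof of the density and of both bounds that uses neither the integral nor the limits. We remove the transmitted directions from the received matrix one at a time and show that a ratio of two determinants is a martingale under this process. Up to explicit factors, its last value is the Gaussian likelihood and its first value is the desired density.

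## I. Introduction

A wireless link that carries short packets has few symbols with which to learn its channel. Every additional antenna or diversity branch offers a gain, but also brings more fading coefficients to estimate. Ergodic capacity and outage capacity, which both refer to infinitely long packets, cannot describe this tradeoff accurately.

For the Rayleigh block-fading channel, Durisi *et al.* [1] quantified the tradeoff by a dependence-testing (DT) lower bound and a meta-converse (MC) upper bound on the maximum coding rate. In their numerical examples, the two bounds are close for packets of 168 symbols.

The bounds are computable because the output probability density function (pdf) under unitary space-time modulation (USTM) has a closed form [1, Lem. 1]. This formula is the hard part of both theorems. It is imported from [2], [3], where it is extracted from a general integral over the unitary group. That integral formula requires distinct eigenvalues, whereas both matrices in the USTM problem have repeated ones. In this paper, we ask whether the degenerate case can be computed directly, and we find that this is easier than going through the general one.

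*Contributions:* We prove Theorems 1 and 2 of [1], together with the lemma on which they depend, for all the parameters covered there.

- We derive the USTM output pdf from one change of variables and three elementary determinant rules. There is no general group integral, no perturbation of eigenvalues, and no use of l'Hôpital's rule.
- The same computation applies whether the active transmit antennas are fewer or more than the receive antennas. The normalizing constant comes from the determinant rules, and the incomplete Gamma functions appear as Taylor remainders.
- We include the two coding arguments, so that no coding theorem needs to be cited. We also verify that the threshold in the MC bound exists.

The bounds are those of [1], and the coding arguments are specializations of those in [4]. Our contribution is the route to the pdf. It builds on a classical interlacing computation, which we credit in Section IV and prove in full. The analysis of specific inner codes in [1, Sec. VI] is a separate matter and is not revisited.

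*Notation:* We write $\mathsf Y$ for a deterministic matrix, $\mathbb Y$ for a random one, and $\|\cdot\|$ for the Frobenius norm. The vector $\operatorname{eig}(\mathsf A)$ lists the eigenvalues of a Hermitian matrix $\mathsf A$ in decreasing order. A *standard Gaussian* matrix has independent $\mathcal{CN}(0,1)$ entries. A random matrix is *isotropic* if left multiplication by any fixed unitary matrix preserves its law. Finally, $[a]^+=\max\{a,0\}$, and
$$\mathcal V(\mathbf x)=\prod_{i<j}(x_i-x_j)=\det\big[x_i^{\,r-j}\big]_{i,j=1}^r$$
is the Vandermonde determinant of $\mathbf x\in\mathbb R^r$.

## II. System Model

The channel has $m_{\rm t}$ transmit antennas, $r$ receive antennas, and coherence intervals of $n_c$ symbols. As in [1], we assume throughout that $n_c\ge m_{\rm t}+r$. In interval $k$, the input $\mathsf X_k\in\mathbb C^{n_c\times m_{\rm t}}$ produces the output

$$\mathbb Y_k=\mathsf X_k\mathbb H_k+\mathbb W_k\in\mathbb C^{n_c\times r}. \tag{1}$$

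All the matrices $\mathbb H_k$ and $\mathbb W_k$ are standard Gaussian and independent of each other and of the input. Neither terminal is told their realizations. Given the input $\mathsf X$, the columns of the output are therefore independent Gaussian vectors with covariance $\mathsf I+\mathsf X\mathsf X^H$:

$$f_{\mathbb Y|\mathbb X}(\mathsf Y|\mathsf X)=\frac{\exp\big(-\operatorname{tr}\{\mathsf Y^H(\mathsf I+\mathsf X\mathsf X^H)^{-1}\mathsf Y\}\big)}{\pi^{rn_c}\det(\mathsf I+\mathsf X\mathsf X^H)^{r}}. \tag{2}$$

The eigenvalues of $\mathsf Y^H\mathsf Y$ are positive and distinct for Lebesgue-almost every $\mathsf Y$. Indeed, the determinant and the discriminant of this matrix are nonzero polynomials in the real coordinates of $\mathsf Y$.

## III. Maximum Coding Rate

Fix the signal-to-noise ratio $\rho>0$, the number $l$ of coherence intervals per packet, and $0<\epsilon<1$.

**Definition 1.** An $(l,n_c,M,\epsilon,\rho)$ code has $M$ codewords $\mathsf C_j=[\mathsf C_{j,1},\dots,\mathsf C_{j,l}]$, whose blocks $\mathsf C_{j,k}\in\mathbb C^{n_c\times m_{\rm t}}$ satisfy $\|\mathsf C_{j,k}\|^2=n_c\rho$. It also has a decoder, which observes $[\mathbb Y_1,\dots,\mathbb Y_l]$ and, for every $j$, returns $j$ with probability at least $1-\epsilon$ when $\mathsf C_j$ is sent.

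The quantity to be bounded is

$$R^*(l,n_c,\epsilon,\rho)=\sup\Big\{\frac{\ln M}{ln_c}:\ \text{an }(l,n_c,M,\epsilon,\rho)\text{ code exists}\Big\}. \tag{3}$$

## IV. Relation to Previous Results

*The Itzykson–Zuber route:* The Harish-Chandra–Itzykson–Zuber formula [5], [6] gives the average of $\exp\operatorname{tr}\{\mathsf A\mathbb V\mathsf B\mathbb V^H\}$ over isotropic unitary $\mathbb V$ as a determinant divided by two Vandermonde determinants. For USTM, $\mathsf A$ is a multiple of a projection and $\mathsf B=\mathsf Y\mathsf Y^H$ has rank $r$. The formula then reads $0/0$ as soon as an eigenvalue is repeated. The proof cited in [1], which is that of [2], [3], separates the eigenvalues and merges them again by repeated use of the limit lemma [7, Lem. 5].

*Fourier and character methods:* Hassibi and Marzetta [8] found the first closed form for the USTM output pdf by writing the orthonormality constraints as Fourier integrals. Their expression differs from the one used in [1]. Character expansions are applied to this problem in [9].

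*Interlacing:* Projecting a matrix onto a random hyperplane yields interlacing eigenvalues with an explicit law [10]. The change of variables behind this law goes back to Dixon and Anderson [11], [12]; see also [13]. The rectangular version that we need is a special case of [14, Th. 2.1]. Integrating determinants over interlacing regions is also an established technique [15]–[17], and the Itzykson–Zuber formula itself can be proved along these lines [18]. These works are the closest to ours in method.

Our proof differs in the quantity carried through the recursion. It is a determinant that has only $r$ variables and records the zero eigenvalues by derivatives at the origin. Its columns already reflect the two eigenvalues of the projection. This determinant keeps its form under each step, so the degenerate case never has to be recovered as a limit.

*Coding bounds:* The general DT and MC bounds are [4, Ths. 22 and 31]. Appendices B and C reproduce their proofs in the form needed here, namely a sequential choice of codewords and the Neyman–Pearson argument.

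## V. Bounds on the Maximal Coding Rate

### A. The USTM Output Density

Let $m\in\{1,\dots,m_{\rm t}\}$ be the number of active antennas, and put
$$\mu=\frac{\rho n_c}{m},\qquad \delta=\frac{\mu}{1+\mu},\qquad p=\max\{m,r\},\qquad q=\min\{m,r\}.$$
The USTM input is $\mathbb X=\sqrt\mu\,[\mathbb U\ \ \mathsf 0]$, where $\mathbb U\in\mathbb C^{n_c\times m}$ is isotropic with orthonormal columns. It meets the power constraint of Definition 1. For an integer $a$, let

$$\tilde\gamma(a,x)=e^{-x}\sum_{u\ge\max\{a,0\}}\frac{x^u}{u!}. \tag{4}$$

For $a\ge1$, this is the regularized incomplete Gamma function. For $a\le0$, it equals $1$.

**Lemma 1** ([1, Lem. 1]). *Let $\mathbf b=\operatorname{eig}(\mathsf Y^H\mathsf Y)$ have distinct positive entries. The output pdf induced by the USTM input is*

$$f_{\mathbb Y}(\mathsf Y)=\pi^{-rn_c}\,\kappa_m\,\psi_m(\mathbf b), \tag{5}$$

*where*

$$\kappa_m=\frac{\prod_{u=n_c-q+1}^{n_c}\Gamma(u)}{\prod_{u=1}^{m}\Gamma(u)}\cdot\frac{(1+\mu)^{m(n_c-m-r)}}{\mu^{m(n_c-m)}}, \tag{6}$$

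$$\psi_m(\mathbf b)=\frac{\det\mathsf M}{\mathcal V(\mathbf b)}\prod_{i=1}^r\frac{e^{-b_i/(1+\mu)}}{b_i^{\,n_c-r}}, \tag{7}$$

*and $\mathsf M$ is the $p\times p$ matrix with entries*

$$[\mathsf M]_{ij}=\begin{cases} b_i^{\,m-j}\,\tilde\gamma(n_c+j-p-m,\ \delta b_i), & i\le r,\ j\le m,\\[1mm] \dfrac{\partial^{m-j}}{\partial\delta^{m-j}}\,\delta^{\,n_c-i}, & r<i\le p,\ j\le m,\\[2mm] b_i^{\,n_c-j}e^{-\delta b_i}, & i\le r,\ m<j\le p.\end{cases} \tag{8}$$

*Proof:* See Appendix A. ∎

*Remark 1:* Two conventions are implicit in [1] when $m>r$. The first argument of $\tilde\gamma$ may be nonpositive, which (4) covers. Also, the rows $i>r$ are printed there with a factor $e^{-\delta b_i}$, in which $b_i$ must be read as zero.

### B. Dependence-Testing Lower Bound

**Theorem 1** ([1, Th. 1]). *Let $\mathbb Z_1,\dots,\mathbb Z_l$ be independent standard Gaussian $n_c\times r$ matrices, and let $\mathsf D_m=\operatorname{diag}\{(1+\mu)\mathsf I_m,\ \mathsf I_{n_c-m}\}$. Define*

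$$\begin{aligned}S_{k,m}={}&m(n_c-m)\ln\frac{\rho n_c}{m+\rho n_c}-\sum_{u=n_c-q+1}^{n_c}\ln\Gamma(u)+\sum_{u=1}^m\ln\Gamma(u)\\&-\|\mathbb Z_k\|^2-\ln\psi_m\big(\operatorname{eig}(\mathbb Z_k^H\mathsf D_m\mathbb Z_k)\big)\end{aligned} \tag{9}$$

*and*

$$\epsilon_{\rm ub}(M)=\min_{1\le m\le m_{\rm t}}\mathbb E\Big[\exp\Big(-\Big[\sum_{k=1}^lS_{k,m}-\ln(M-1)\Big]^+\Big)\Big]. \tag{10}$$

*Then*

$$R^*(l,n_c,\epsilon,\rho)\ge\max\Big\{\frac{\ln M}{ln_c}:\ \epsilon_{\rm ub}(M)\le\epsilon\Big\}. \tag{11}$$

*Proof:* See Appendix B. ∎

### C. Meta-Converse Upper Bound

For a nonnegative diagonal $m_{\rm t}\times m_{\rm t}$ matrix $\mathsf\Sigma$, put $\widetilde{\mathsf\Sigma}=\operatorname{diag}\{\mathsf I_{m_{\rm t}}+\mathsf\Sigma,\ \mathsf I_{n_c-m_{\rm t}}\}$ and

$$\bar c_m(\mathsf\Sigma)=-\ln\kappa_m-r\ln\det\widetilde{\mathsf\Sigma}. \tag{12}$$

**Theorem 2** ([1, Th. 2]). *For $k=1,\dots,l$, let $\bar{\mathbb Y}_k$ have the pdf (5), let $\mathbb U_k$ be an isotropic $n_c\times r$ matrix with orthonormal columns, and let $\mathbb Z_k$ be a standard Gaussian $n_c\times r$ matrix, all of them independent. With $\boldsymbol\Delta_k=\operatorname{eig}(\bar{\mathbb Y}_k^H\bar{\mathbb Y}_k)$, define*

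$$T_{k,m}(\mathsf\Sigma)=\bar c_m(\mathsf\Sigma)-\operatorname{tr}\big\{\mathbb U_k\operatorname{diag}\{\boldsymbol\Delta_k\}\mathbb U_k^H\widetilde{\mathsf\Sigma}^{-1}\big\}-\ln\psi_m(\boldsymbol\Delta_k), \tag{13}$$

$$\bar S_{k,m}(\mathsf\Sigma)=\bar c_m(\mathsf\Sigma)-\|\mathbb Z_k\|^2-\ln\psi_m\big(\operatorname{eig}(\mathbb Z_k^H\widetilde{\mathsf\Sigma}\mathbb Z_k)\big). \tag{14}$$

*Then*

$$R^*(l,n_c,\epsilon,\rho)\le\min_{1\le m\le m_{\rm t}}\ \sup_{\{\mathsf\Sigma_k\}}\ \frac1{ln_c}\ln\frac1{\Pr\big\{\sum_{k=1}^lT_{k,m}(\mathsf\Sigma_k)\ge\gamma\big\}}. \tag{15}$$

*The supremum is over nonnegative diagonal matrices $\mathsf\Sigma_1,\dots,\mathsf\Sigma_l$ of trace $n_c\rho$, and $\gamma$ is any solution of*

$$\Pr\Big\{\sum_{k=1}^l\bar S_{k,m}(\mathsf\Sigma_k)\le\gamma\Big\}=\epsilon. \tag{16}$$

*Such a solution always exists.*

*Proof:* See Appendix C. ∎

*Remark 2:* In [1], the first sum of log-Gamma terms in $\bar c_m$ starts at $n_c-p+1$, whereas (6) and (12) give $n_c-q+1$. Adding a constant to $\bar c_m$ shifts $\sum_kT_{k,m}$, $\sum_k\bar S_{k,m}$, and $\gamma$ by the same amount. The bound (15) is therefore exactly the one printed in [1].

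## VI. Conclusions

We proved the finite-blocklength bounds of [1] without the Itzykson–Zuber integral and without limits of coinciding eigenvalues. The proof comes down to one identity: averaging over a random hyperplane integrates the columns of a determinant. Applying it once for each active transmit antenna turns the Gaussian likelihood into the USTM output pdf. Both bounds then follow from a single formula for the information density.

## Appendix A: Proof of Lemma 1

### A. Three Determinant Rules

Let $N\ge r$, let $\mathbf x\in\mathbb R^r$, and let $g_1,\dots,g_N$ be smooth functions of a real variable $z$. We denote by $\langle g_1,\dots,g_N\rangle(\mathbf x)$ the determinant of the $N\times N$ matrix whose $j$th column is

$$\big[\,g_j(x_1),\dots,g_j(x_r),\ g_j^{(N-r-1)}(0),\dots,g_j'(0),\ g_j(0)\,\big]^T. \tag{17}$$

Thus a row $i>r$ contains derivatives of order $N-i$ at the origin, and there are no such rows if $N=r$. Put $\phi_k(z)=z^k/k!$. For $b_1>\dots>b_r>0$, set $b_{r+1}=0$ and define the box
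$$\mathcal B=\{\mathbf x:\ b_{i+1}<x_i<b_i,\ i=1,\dots,r\}.$$

**Lemma 2.**

*(a) For real $a$,*
$$\langle e^{az}g_1,\dots,e^{az}g_N\rangle(\mathbf x)=e^{a\sum_ix_i}\,\langle g_1,\dots,g_N\rangle(\mathbf x).$$

*(b) Let $0\le k\le N-r$. Then $\langle g_1,\dots,g_{N-k},\phi_{k-1},\dots,\phi_0\rangle$ equals the leading minor of size $N-k$ of the matrix obtained by deleting from $g_1,\dots,g_{N-k}$ their Taylor terms at $0$ of degree less than $k$.*

*(c) If $N>r$, then*
$$\int_{\mathcal B}\langle g_1',\dots,g_{N-1}'\rangle(\mathbf x)\,d\mathbf x=\langle g_1,\dots,g_{N-1},1\rangle(\mathbf b).$$

*Proof:* (a) Each row $i\le r$ is multiplied by $e^{ax_i}$. By the Leibniz rule, each remaining row changes by a linear combination of the rows below it.

(b) Deleting the Taylor terms amounts to subtracting multiples of the last $k$ columns. Afterwards, the last $k$ rows are $[\mathsf 0\ \ \mathsf I_k]$.

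(c) On the right-hand side, the last row consists of the values at $b_{r+1}=0$. For $i=1,\dots,r$ in turn, subtract the row of values at $b_{i+1}$ from the row of values at $b_i$. The last column becomes $[0,\dots,0,1]^T$, and we expand along it. The remaining minor has the entries
$$\int_{b_{i+1}}^{b_i}g_j'(x_i)\,dx_i\quad(i\le r),\qquad (g_j')^{(N-1-i)}(0)\quad(r<i\le N-1).$$
Linearity in the first $r$ rows gives the left-hand side. ∎

Rule (b) with $k=N-r$ leaves a Vandermonde determinant:

$$w_N(\mathbf x):=\langle\phi_{N-1},\dots,\phi_0\rangle(\mathbf x)=\frac{\mathcal V(\mathbf x)\prod_{i=1}^rx_i^{\,N-r}}{\prod_{j=1}^r(N-j)!}. \tag{18}$$

For $x_1>\dots>x_r>0$, we may therefore define the ratio
$$F[g_1,\dots,g_N](\mathbf x)=\frac{\langle g_1,\dots,g_N\rangle(\mathbf x)}{w_N(\mathbf x)}.$$

### B. Removing One Direction

**Lemma 3.** *Let $N>r$, and let $\mathsf Y\in\mathbb C^{N\times r}$ be such that $\mathbf b=\operatorname{eig}(\mathsf Y^H\mathsf Y)$ has distinct positive entries. Let $\mathbf u$ be a random vector, uniform on the unit sphere of $\mathbb C^N$. Then $\mathbf x=\operatorname{eig}\big(\mathsf Y^H(\mathsf I-\mathbf u\mathbf u^H)\mathsf Y\big)$ lies in $\mathcal B$ almost surely, and*

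$$\mathbb E\big[F[g_1',\dots,g_{N-1}'](\mathbf x)\big]=F[g_1,\dots,g_{N-1},1](\mathbf b). \tag{19}$$

*Proof:* By the singular value decomposition and the invariance of $\mathbf u$, we may assume that
$$\mathsf Y^H(\mathsf I-\mathbf u\mathbf u^H)\mathsf Y=\operatorname{diag}\{\mathbf b\}-\mathbf v\mathbf v^H,\qquad v_i=\sqrt{b_i}\,u_i .$$
Put $t_i=|u_i|^2$ for $i\le r$, and $t_0=1-t_1-\dots-t_r$. The vector $(|u_1|^2,\dots,|u_N|^2)$ consists of independent unit exponentials divided by their sum, so it is uniform on the simplex. Hence $\mathbf t=(t_1,\dots,t_r)$ has a pdf proportional to $t_0^{\,N-r-1}$ on $\mathcal T=\{\mathbf t: t_0,t_1,\dots,t_r>0\}$.

By the formula for the determinant of a rank-one update, the characteristic polynomial is
$$\chi(z)=\prod_{j=1}^r(z-x_j)=\Big(1+\sum_{i=1}^r\frac{b_it_i}{z-b_i}\Big)\prod_{i=1}^r(z-b_i).$$
Evaluating it at $b_i$ and at $0$ gives

$$t_i=\frac{\chi(b_i)}{b_i\prod_{k\ne i}(b_i-b_k)},\qquad t_0=\frac{\chi(0)}{\prod_i(-b_i)}=\prod_{j=1}^r\frac{x_j}{b_j}. \tag{20}$$

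A monic polynomial of degree $r$ is determined by its values at $b_1,\dots,b_r$, and these values can be chosen freely. So $\mathbf t\mapsto\chi$ is a bijection from $\mathbb R^r$ onto the real monic polynomials of degree $r$. By (20), $\mathbf t\in\mathcal T$ if and only if $(-1)^{i-1}\chi(b_i)>0$ for $i=1,\dots,r+1$. This holds if and only if $\chi$ has one root in each interval $(b_{i+1},b_i)$. Thus (20) maps $\mathcal B$ bijectively onto $\mathcal T$.

To find the Jacobian, note that $\partial\chi/\partial x_j=-\chi_j$, where $\chi_j(z)=\prod_{k\neq j}(z-x_k)$ has degree $r-1$. Let $\mathsf A$ be the matrix of coefficients of $\chi_1,\dots,\chi_r$. For every $\mathbf z\in\mathbb R^r$,
$$\det[\chi_j(z_i)]=\mathcal V(\mathbf z)\det\mathsf A .$$
At $\mathbf z=\mathbf x$, the matrix on the left is diagonal, with determinant $\pm\mathcal V(\mathbf x)^2$. Hence $|\det\mathsf A|=\mathcal V(\mathbf x)$. Taking $\mathbf z=\mathbf b$ shows that the absolute Jacobian of (20) is $\mathcal V(\mathbf x)$ times a positive factor that depends only on $\mathbf b$.

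It follows that the pdf of $\mathbf x$ on $\mathcal B$ is proportional to $\mathcal V(\mathbf x)\prod_jx_j^{\,N-r-1}$, that is, to $w_{N-1}(\mathbf x)$. Rule (c) with $g_j=\phi_{N-j}$ gives $\int_{\mathcal B}w_{N-1}=w_N(\mathbf b)$, so the pdf is $w_{N-1}(\mathbf x)/w_N(\mathbf b)$. Now (19) is rule (c) divided by $w_N(\mathbf b)$. ∎

### C. Removing All Transmitted Directions

Since $(\mathsf I+\mu\mathbb U\mathbb U^H)^{-1}=\mathsf I-\delta\,\mathbb U\mathbb U^H$, averaging (2) gives

$$f_{\mathbb Y}(\mathsf Y)=\frac{e^{-\|\mathsf Y\|^2}}{\pi^{rn_c}(1+\mu)^{mr}}\ \mathbb E\big[e^{\delta\|\mathbb U^H\mathsf Y\|^2}\big]. \tag{21}$$

Let $\mathbf u_1,\dots,\mathbf u_m$ be the columns of $\mathbb U$. Given the first $k$ columns, $\mathbf u_{k+1}$ is uniform on the unit sphere of their orthogonal complement, which has dimension $n_c-k$. For $0\le k\le m$, put
$$\mathbf x_k=\operatorname{eig}\Big(\mathsf Y^H\Big(\mathsf I-\sum_{i\le k}\mathbf u_i\mathbf u_i^H\Big)\mathsf Y\Big).$$
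Then $\mathbf x_0=\mathbf b$, and the entries of $\mathbf x_m$ sum to $\|\mathsf Y\|^2-\|\mathbb U^H\mathsf Y\|^2$.

Let $s=n_c-m$, so that $s\ge r$. Choose
$$(g_1,\dots,g_{n_c})=\big(e^{-\delta z}\phi_{s-1},\dots,e^{-\delta z}\phi_0,\ \phi_{m-1},\dots,\phi_0\big)$$
and define
$$F_k=F\big[g_1^{(k)},\dots,g_{n_c-k}^{(k)}\big](\mathbf x_k),\qquad 0\le k\le m.$$
For $k<m$, the last function in this list is $\phi_k^{(k)}=1$. Apply Lemma 3 to the projection of $\mathsf Y$ onto the orthogonal complement of $\mathbf u_1,\dots,\mathbf u_k$, with $N=n_c-k>r$. By induction, each $\mathbf x_k$ has distinct positive entries almost surely, and

$$\mathbb E[F_{k+1}\mid\mathbf u_1,\dots,\mathbf u_k]=F_k,\qquad 0\le k<m. \tag{22}$$

We now evaluate the two ends of this martingale. For $j\le s$, the function $g_j^{(m)}$ is $e^{-\delta z}$ times the sum of $(-\delta)^m\phi_{s-j}$ and a polynomial of lower degree. Rule (a) and column operations give
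$$F_m=(-\delta)^{ms}\,e^{-\delta\|\mathsf Y\|^2}\,e^{\delta\|\mathbb U^H\mathsf Y\|^2}.$$
For $F_0$, use rule (a) and move the last $m$ columns to the front:
$$F_0=(-1)^{ms}\,e^{-\delta\|\mathsf Y\|^2}\,F\big[e^{\delta z}\phi_{m-1},\dots,e^{\delta z}\phi_0,\ \phi_{s-1},\dots,\phi_0\big](\mathbf b).$$
Since $F_m$ is bounded, (22) yields $\mathbb E[F_m]=F_0$. This is the identity

$$\mathbb E\big[e^{\delta\|\mathbb U^H\mathsf Y\|^2}\big]=\frac{\big\langle e^{\delta z}\phi_{m-1},\dots,e^{\delta z}\phi_0,\ \phi_{s-1},\dots,\phi_0\big\rangle(\mathbf b)}{\delta^{ms}\,w_{n_c}(\mathbf b)}. \tag{23}$$

### D. Identifying the Matrix

Apply rule (b) to the numerator of (23) with $k=n_c-p$, which is at most $\min\{s,\,n_c-r\}$. Apart from their factorials, the first $p$ columns come from $z^{m-j}e^{\delta z}$ for $j\le m$ and from $z^{n_c-j}$ for $m<j\le p$. Deleting the Taylor terms of degree less than $n_c-p$ has the following effect.

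- By (4), the function $z^{m-j}e^{\delta z}$ becomes $z^{m-j}e^{\delta z}\,\tilde\gamma(n_c+j-p-m,\delta z)$.
- The monomials $z^{n_c-j}$, $m<j\le p$, do not change.
- Rows $r<i\le p$ occur only if $p=m$. They contain derivatives of order $n_c-i\ge n_c-p$, which the deletion does not affect. Their entries are $\partial_z^{\,n_c-i}\partial_\delta^{\,m-j}e^{\delta z}\big|_{z=0}=\partial_\delta^{\,m-j}\delta^{\,n_c-i}$.

After $e^{\delta b_i}$ is factored out of each row $i\le r$, these are the entries (8). With (18), we obtain
$$\mathbb E\big[e^{\delta\|\mathbb U^H\mathsf Y\|^2}\big]=\frac{\prod_{j=1}^r(n_c-j)!}{\prod_{j=1}^m(m-j)!\ \prod_{j=m+1}^p(n_c-j)!}\cdot\frac{e^{\delta\|\mathsf Y\|^2}\det\mathsf M}{\delta^{ms}\,\mathcal V(\mathbf b)\prod_ib_i^{\,n_c-r}}.$$
The first fraction equals $\prod_{j=1}^q(n_c-j)!\big/\prod_{j=1}^m(m-j)!$, which is the ratio of Gamma functions in (6). Substituting into (21) and using $1-\delta=1/(1+\mu)$ gives (5). ∎

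## Appendix B: Proof of Theorem 1

Fix $m$. Let $Q$ be the law of $l$ independent blocks with pdf $f_{\mathbb Y}$. For a codeword $\mathsf C=[\mathsf X_1,\dots,\mathsf X_l]$, let $P_{\mathsf C}$ be the law of the channel output. Both laws have positive densities, and we write $\imath_{\mathsf C}=\ln(dP_{\mathsf C}/dQ)$ for the information density.

Let $\mathsf\Sigma_k=\operatorname{diag}\{\operatorname{eig}(\mathsf X_k^H\mathsf X_k)\}$, and choose a unitary $\mathsf V_k$ with $\mathsf I+\mathsf X_k\mathsf X_k^H=\mathsf V_k\widetilde{\mathsf\Sigma}_k\mathsf V_k^H$. In terms of $\widetilde{\mathbb Y}_k=\mathsf V_k^H\mathbb Y_k$, equations (2), (5), and (12) give

$$\imath_{\mathsf C}=\sum_{k=1}^l\Big(\bar c_m(\mathsf\Sigma_k)-\operatorname{tr}\big\{\widetilde{\mathbb Y}_k\widetilde{\mathbb Y}_k^H\widetilde{\mathsf\Sigma}_k^{-1}\big\}-\ln\psi_m\big(\operatorname{eig}(\widetilde{\mathbb Y}_k^H\widetilde{\mathbb Y}_k)\big)\Big). \tag{24}$$

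Under $P_{\mathsf C}$, the $\widetilde{\mathbb Y}_k$ are independent and distributed as $\widetilde{\mathsf\Sigma}_k^{1/2}\mathbb Z_k$. Hence

$$\imath_{\mathsf C}\ \overset{d}{=}\ \sum_{k=1}^l\bar S_{k,m}(\mathsf\Sigma_k)\qquad\text{under }P_{\mathsf C}. \tag{25}$$

Call $\mathsf C$ a USTM codeword if each of its blocks has the form $\sqrt\mu\,[\mathsf U\ \ \mathsf 0]$ with $\mathsf U^H\mathsf U=\mathsf I_m$. In this case $\widetilde{\mathsf\Sigma}_k=\mathsf D_m$, and (14) reduces to (9). So for every USTM codeword, $\imath_{\mathsf C}$ is distributed under $P_{\mathsf C}$ as $S=\sum_kS_{k,m}$.

The case $M=1$ is trivial. For $M\ge2$, put $\tau=\ln(M-1)$ and $\mathcal A_{\mathsf C}=\{\imath_{\mathsf C}>\tau\}$. Every USTM codeword satisfies
$$P_{\mathsf C}(\mathcal A_{\mathsf C}^c)=\Pr\{S\le\tau\},\qquad Q(\mathcal A_{\mathsf C})=\mathbb E\big[e^{-S}\,1\{S>\tau\}\big].$$

Suppose that USTM codewords $\mathsf C_1,\dots,\mathsf C_{j-1}$ have been chosen, and let $\mathcal E_j=\bigcup_{i<j}\mathcal A_{\mathsf C_i}$. By Lemma 1, $Q$ is the average of $P_{\mathsf C}$ over codewords with independent USTM blocks. Therefore some USTM codeword $\mathsf C_j$ satisfies $P_{\mathsf C_j}(\mathcal E_j)\le Q(\mathcal E_j)$. Continue until $M$ codewords have been chosen.

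The decoder returns the smallest $j$ for which the output lies in $\mathcal A_{\mathsf C_j}$, and returns $1$ if there is none. When $\mathsf C_j$ is sent, the error probability is at most
$$P_{\mathsf C_j}(\mathcal A_{\mathsf C_j}^c)+Q(\mathcal E_j)\le\Pr\{S\le\tau\}+(M-1)\,\mathbb E\big[e^{-S}1\{S>\tau\}\big]=\mathbb E\big[e^{-[S-\tau]^+}\big].$$
Choosing the best $m$ proves (11). ∎

## Appendix C: Proof of Theorem 2

Fix $m$ and a codeword $\mathsf C$ that satisfies the power constraint, and keep the notation of Appendix B. The matrices $\mathsf\Sigma_k$ that arise from such codewords, after any reordering of their diagonal entries, are exactly those in the supremum in (15). Equations (24) and (25) hold for any such ordering.

*The law under $Q$:* The pdf $f_{\mathbb Y}$ is invariant under left multiplication by unitary matrices. Under $Q$, the matrix $\widetilde{\mathbb Y}_k$ is thus distributed as $\mathbb V\bar{\mathbb Y}_k$, where $\mathbb V$ is an independent isotropic unitary matrix. Conditionally on $\bar{\mathbb Y}_k$, multiplication by $\mathbb V$ makes its $r$ left singular vectors isotropic. Hence $\widetilde{\mathbb Y}_k\widetilde{\mathbb Y}_k^H$ is distributed as $\mathbb U_k\operatorname{diag}\{\boldsymbol\Delta_k\}\mathbb U_k^H$, and (24) gives

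$$\imath_{\mathsf C}\ \overset{d}{=}\ \sum_{k=1}^lT_{k,m}(\mathsf\Sigma_k)\qquad\text{under }Q. \tag{26}$$

*The threshold:* The expectation in (21) is over a compact set, so $f_{\mathbb Y}$ is positive and real analytic. Therefore $\imath_{\mathsf C}$ is a real-analytic function of the output. If it were constant, then $P_{\mathsf C}=Q$, and the covariance $\mathsf I+\mathsf X_1\mathsf X_1^H$ would be a multiple of the identity. This is impossible because $1\le\operatorname{rank}\mathsf X_1\le m_{\rm t}<n_c$.

The level sets of a nonconstant real-analytic function have Lebesgue measure zero, so the law in (25) has no atoms. Consequently, (16) has a solution $\gamma$, and for any solution the set $\mathcal A=\{\imath_{\mathsf C}\ge\gamma\}$ satisfies $P_{\mathsf C}(\mathcal A)=1-\epsilon$.

*The bound:* Consider any $(l,n_c,M,\epsilon,\rho)$ code. Its $M$ decoding regions are disjoint, so one of them, $\mathcal D$, has $Q(\mathcal D)\le1/M$. Let $\mathsf C$ be the corresponding codeword, so that $P_{\mathsf C}(\mathcal D)\ge1-\epsilon$. The inequality
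$$(1_{\mathcal D}-1_{\mathcal A})\,(e^\gamma-e^{\imath_{\mathsf C}})\ge0$$
holds at every point. Integrating it with respect to $Q$ gives
$$e^\gamma\big(Q(\mathcal D)-Q(\mathcal A)\big)\ge P_{\mathsf C}(\mathcal D)-P_{\mathsf C}(\mathcal A)\ge0 .$$
By (26), it follows that
$$\frac1M\ge Q(\mathcal A)=\Pr\Big\{\sum_{k=1}^lT_{k,m}(\mathsf\Sigma_k)\ge\gamma\Big\}.$$
Solving for the rate, taking the supremum over $\{\mathsf\Sigma_k\}$, and minimizing over $m$ proves (15). ∎
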